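\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{introtheo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{introdefi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\def \SR {\operatorname{SR}}
\def \tr {\operatorname{tr}}
\def \F {\mathbb F}
\def \Z {\mathbb Z}

\begin{document}

\title{Optimal Uniform Bounds for Matchings in Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Sawin proved that multiplicative matchings in the $n$th power of a nontrivial finite group $H$ have density at most $\delta^n$, for some $\delta<1$ depending on $H$. We show that $\delta=3/2^{5/3}$ works for all $H$, that this value is optimal, and that the same bound holds in every finite group containing $H^n$, normally or not. The optimal constant for groups of large order is $.8414\ldots+o(1)$. We also obtain a power saving for $PSL_2(\F_p)^n$ when $n\leq p^{1/10}$, which the slice rank of the group algebra cannot give. \end{abstract}

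\maketitle

We study the following configurations:

\begin{introdefi} A {\em multiplicative matching} in a finite group $G$ is a family of triples $(s_i,t_i,u_i)\in G^3$, indexed by a set $M$, for which $s_it_ju_k=1$ holds exactly when $i=j=k$. Its {\em density} is $|M|/|G|$. We write $\delta(G)$ for the least $\delta$ such that, for all $n$, every multiplicative matching in $G^n$ has density at most $\delta^n$. \end{introdefi}

(The terminology is that of \cite{Sawin}. In abelian groups these are the tri-colored sum-free sets of \cite{BCCGNSU}.)

The main theorem of Sawin \cite{Sawin} is that $\delta(G)<1$ whenever $G$ is nontrivial. Its explicit form says that if $H$ is nonabelian and simple and $H^n$ is normal in $G$, then matchings in $G$ have density at most
\[\left(1-\frac{2-3/2^{2/3}}{|H|}\right)^n.\]
The base here exceeds $.998$ and tends to $1$ as $H$ grows. For $H=PSL_2(\F_p)$, Sawin found a better base, tending to about $.919$, and asked for similar bounds for other simple groups, beginning with $PSL_2(\F_{p^f})$.

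Other upper bounds are known for abelian groups of bounded exponent \cite{BCCGNSU} and for various $p$-groups and nilpotent groups, by work of Petrov \cite{Petrov} and of Blasiak, Church, Cohn, Grochow, and Umans \cite{BCCGU}. All of these come from the polynomial method of \cite{CLP} and \cite{EG}, which we also use, in Tao's slice rank form \cite{Tao}. By a different route, Pratt \cite{Pratt} deduced from the work of Gowers \cite{Gowers} that matchings in $PSL_2(\F_p)$ itself have density $O(p^{-1/3})$. We know of no earlier bound that keeps $\delta(G)$ away from $1$ for all nontrivial $G$.

Our results appear in the following order.

Section 1 shows that, for the purpose of bounding matchings, the group algebra of $G$ can be replaced by that of any subgroup. Write $\SR_\F(K)$ for the slice rank of $1_{xyz=1}:K^3\to\F$.

\begin{introtheo}[\ref{subgroup}] Let $K$ be a subgroup of a finite group $G$ and let $\F$ be a field. Every multiplicative matching in $G$ has density at most $\SR_\F(K)/|K|$. \end{introtheo}

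The closest earlier statements are the argument of Umans generalized in \cite{Sawin}, and \cite[Lemma 3.21]{BCCGU}. Both require a normal subgroup and a slice rank bound of a special form.

In Section 2 we apply this to $p$-subgroups. For an integer $q\geq 2$ put
\[J(q)=\inf_{0<\lambda<1}\frac{1+\lambda+\dots+\lambda^{q-1}}{q\,\lambda^{(q-1)/3}}.\]
Then $J(2)=3/2^{5/3}=.9449\ldots$ and $J(3)=.9183\ldots$, and by \cite[Section 4]{BCCGNSU} the function $J$ decreases to a limit $J_\infty=.8414\ldots$.

\begin{introtheo}[\ref{main}] Let $H$ be a finite group and let $q>1$ be a prime power dividing $|H|$. If a finite group $G$ contains $H^n$ as a subgroup, then every multiplicative matching in $G$ has size at most $J(q)^n|G|$. \end{introtheo}

For instance, by Burnside's theorem the order of every nonabelian simple group has a prime factor at least $5$, so the base $J(5)<.893$ is valid for all of them. The construction of Kleinberg, Sawin, and Speyer \cite{KSS} and Pebody \cite{Pebody} shows that $J(q)$ cannot be lowered for any $q$. This gives the optimal uniform version of Sawin's theorem:

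\begin{introtheo}[\ref{optimal}] Every nontrivial finite group $G$ satisfies
\[\delta(G)\leq \frac{3}{2^{5/3}},\]
with equality if and only if $|G|=2$. Moreover $\limsup_{|G|\to\infty}\delta(G)=J_\infty$, whether $G$ runs over all finite groups or only over the nonabelian ones. \end{introtheo}

In the same section we compute $\delta(G)$ exactly for an infinite family of nonabelian groups (Theorem \ref{exact}).

Section 3 treats matrix groups. Here we add a second method, based on complex representations, which is much stronger when $n$ is small compared to the size of the field.

\begin{introtheo}[\ref{linear}] Let $q=p^f$ and $d\geq2$, and let $\alpha$ be the density of a multiplicative matching in a finite group containing $PSL_d(\F_q)^n$. Then
\[\alpha\leq J(p)^{f\lfloor d^2/4\rfloor n}.\]
If $d=2$, then also
\[\alpha\leq \left(12\,n\,q^{-1/9}\right)^n\qquad\text{and}\qquad \alpha\leq C_n(\log 2q)^{C_n}q^{-n/3},\]
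where $C_n$ depends only on $n$. \end{introtheo}

For $PSL_2(\F_p)$ the first bound lowers the limiting base from about $.919$ to $.8414\ldots$. The second gives a base tending to $0$ in the range $n\leq p^{1/10}$. We have not been able to remove the restriction on $n$, so we leave open whether $\delta(PSL_2(\F_p))$ tends to $0$.

\section{Subgroup Argument}

The {\em slice rank} of a function of three variables, with values in a field, is the least number of terms needed to write it as a sum in which each term is a function of one variable times a function of the other two. It does not increase when each variable is precomposed with a map. For a finite set $M$, the function $1_{i=j=k}$ on $M^3$ has slice rank $|M|$ (\cite{Tao}, \cite[Lemma 4.7]{BCCGNSU}).

A matching in $G$ may have almost no triples inside any given triple of cosets of a subgroup. We therefore use all the cosets at once and record them as labels.

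\begin{defi} A {\em labeled matching} over a finite group $K$ consists of a finite set $W$ of labels, a subset $\Omega\subseteq W^3$, and elements
\[X(i)=(\xi_i,x_i),\qquad Y(i)=(\eta_i,y_i),\qquad Z(i)=(\zeta_i,z_i)\]
of $W\times K$, indexed by $i$ in a set $M$, such that
\[(\xi_i,\eta_j,\zeta_k)\in\Omega\ \text{ and }\ x_iy_jz_k=1\quad\Longleftrightarrow\quad i=j=k.\]
Its {\em density} is $|M|/(|W||K|)$. \end{defi}

The map $X$ is injective, since $X(i')=X(i)$ makes the left side true for $(i',i,i)$. The same goes for $Y$ and $Z$.

\begin{lemma}\label{descent} Let $K$ be a subgroup of a finite group $G$. If $G$ has a multiplicative matching of density $\alpha$, then there is a labeled matching over $K$ of density $\alpha$. \end{lemma}

\begin{proof} Let $Kg_1,\dots,Kg_m$ be the right cosets of $K$, and write $[m]=\{1,\dots,m\}$. Take $W=[m]^2$, and let $\Omega$ consist of the triples $((a,b),(b,c),(c,a))$.

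Let $(s_i,t_i,u_i)_{i\in M}$ be the given matching. For each $(i,a)\in M\times[m]$ there are unique $b,c\in[m]$ and $x,y\in K$ with $g_as_i=xg_b$ and $g_bt_i=yg_c$. Put $z=(xy)^{-1}$. Since $s_it_iu_i=1$, we have
\begin{equation}\label{recover} s_i=g_a^{-1}xg_b,\qquad t_i=g_b^{-1}yg_c,\qquad u_i=g_c^{-1}zg_a.\end{equation}
Define
\[X(i,a)=((a,b),x),\qquad Y(i,a)=((b,c),y),\qquad Z(i,a)=((c,a),z).\]
These three labels form a triple in $\Omega$, and $xyz=1$.

Conversely, suppose that $X(i,a_1)$, $Y(j,a_2)$, $Z(k,a_3)$ have the form $((a,b),x)$, $((b,c),y)$, $((c,a),z)$ with $xyz=1$. By \eqref{recover},
\[s_it_ju_k=(g_a^{-1}xg_b)(g_b^{-1}yg_c)(g_c^{-1}zg_a)=1,\]
so $i=j=k$. For fixed $i$, any one of $a,b,c$ in the construction determines the other two, because right multiplication by an element of $G$ permutes the right cosets. The indices $a_1$ and $a_2$ produce the same $b$, and $a_2$ and $a_3$ produce the same $c$. Hence $a_1=a_2=a_3$.

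We have obtained a labeled matching, and its density is $m|M|/(m^2|K|)=|M|/|G|$. \end{proof}

\begin{remark} A matching defines a tripartite graph on three copies of $G$ in which each edge lies in exactly one triangle. This is the graph used by Kr\'al', Serra, and Vena \cite{KSV} to prove the removal lemma for groups. The labeled matching is the quotient of its set of triangles by the left action of $K$. In algebraic terms, we are using the classical embedding of $\F[G]$ into the $m\times m$ matrices over $\F[K]$. \end{remark}

\begin{lemma}\label{labeledrank} For every field $\F$, a labeled matching over $K$ has density at most $\SR_\F(K)/|K|$. \end{lemma}

\begin{proof} Consider the function $1_\Omega(\xi,\eta,\zeta)1_{xyz=1}$ on $(W\times K)^3$. Its pullback along $X,Y,Z$ is $1_{i=j=k}$, so its slice rank is at least $|M|$.

Now take a shortest slice decomposition of $1_{xyz=1}$. A term $f(x)h(y,z)$, multiplied by $1_\Omega$, becomes
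\[\sum_{w\in W}\big(1_{\xi=w}f(x)\big)\big(1_\Omega(w,\eta,\zeta)h(y,z)\big),\]
which is a sum of $|W|$ slices. The terms in the other two directions behave in the same way. Thus $|M|\leq |W|\SR_\F(K)$. \end{proof}

\begin{theo}\label{subgroup} Let $K$ be a subgroup of a finite group $G$ and let $\F$ be a field. Every multiplicative matching in $G$ has density at most $\SR_\F(K)/|K|$. \end{theo}

\begin{proof} Combine Lemmas \ref{descent} and \ref{labeledrank}. \end{proof}

\section{Main Results}

We first turn Theorem \ref{subgroup} into a numerical bound depending on a $p$-subgroup. We then show that this bound is weakest, among $p$-groups of a given order, for the cyclic one. The section ends with the matching lower bounds.

\begin{defi} Let $P$ be a finite $p$-group, let $\mathfrak a$ be the augmentation ideal of $\F_p[P]$, and let $s$ be the largest integer with $\mathfrak a^s\neq0$. Put
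\[h_P(\lambda)=\sum_{j=0}^s\dim(\mathfrak a^j/\mathfrak a^{j+1})\lambda^j,\qquad \kappa(P)=\inf_{0<\lambda<1}\frac{h_P(\lambda)}{|P|\,\lambda^{s/3}}.\]
\end{defi}

The slice rank estimate in the next proof is the augmentation ideal argument of \cite{Petrov} and \cite{BCCGU}, with the exponential weighting used in \cite{Sawin}.

\begin{lemma}\label{pgroups} Let $P_1,\dots,P_n$ be finite $p$-groups for the same prime $p$. If a finite group $G$ contains $P_1\times\dots\times P_n$, then every multiplicative matching in $G$ has density at most $\prod_l\kappa(P_l)$. \end{lemma}

\begin{proof} Put $K=P_1\times\dots\times P_n$, and let $\mathfrak a_l$ and $s_l$ be the ideal and the integer attached to $P_l$. Choose a basis of $\F_p[P_l]$ that contains a basis of each power of $\mathfrak a_l$. The degree of a basis vector is the largest $j$ for which it lies in $\mathfrak a_l^j$. The tensor products $e=e_1\otimes\dots\otimes e_n$ of these vectors form a basis of $\F_p[K]$. Writing $e^*(x)$ for the coefficient of $e$ in $x\in K$, we have
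\[1_{xyz=1}=\sum_{e,f,g}c(e,f,g)\,e^*(x)f^*(y)g^*(z),\]
where $c(e,f,g)$ is the coefficient of the identity element of $K$ in $efg$.

Fix $\lambda_1,\dots,\lambda_n\in(0,1)$ and put $\omega(e)=\prod_l\lambda_l^{\deg e_l-s_l/3}$. If $efg\neq 0$, then $\deg e_l+\deg f_l+\deg g_l\leq s_l$ for all $l$. In that case $\omega(e)\omega(f)\omega(g)\geq1$, so one of the three weights is at least $1$. Collecting terms according to a vector of weight at least $1$ and its position gives
\[\SR_{\F_p}(K)\leq 3\,\#\{e:\omega(e)\geq1\}\leq3\sum_e\omega(e)=3\prod_l\frac{h_{P_l}(\lambda_l)}{\lambda_l^{s_l/3}}.\]
By Theorem \ref{subgroup}, the density $\alpha$ of a matching in $G$ is at most $3\prod_l\kappa(P_l)$.

The $k$th Cartesian power of this matching is a matching of density $\alpha^k$ in $G^k$, and $G^k$ contains $K^k$. Hence $\alpha^k\leq3\prod_l\kappa(P_l)^k$ for every $k$, which proves the lemma. \end{proof}

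To estimate $\kappa(P)$ we use a theorem of Jennings \cite{Jennings}, which is also recalled in \cite[Section 3]{BCCGU}. Let $|P|=p^r$. Define $\Gamma_1=P$ and $\Gamma_j=[P,\Gamma_{j-1}]\,\Gamma_{\lceil j/p\rceil}^{\,p}$ for $j\geq 2$, where $N^p$ denotes the subgroup generated by the $p$th powers in $N$. This is a descending sequence of normal subgroups that reaches $1$. Let $d_1\leq\dots\leq d_r$ be the list in which $j$ occurs $\log_p[\Gamma_j:\Gamma_{j+1}]$ times. The theorem states that
\begin{equation}\label{jennings} h_P(\lambda)=\prod_{i=1}^r\left(1+\lambda^{d_i}+\dots+\lambda^{(p-1)d_i}\right).\end{equation}
In particular $s=(p-1)\sum_i d_i$.

\begin{lemma}\label{gaps} For $1\leq i<r$ we have $d_{i+1}\leq pd_i$. \end{lemma}

\begin{proof} Put $d=d_i$ and suppose that $d_{i+1}>pd$. Then $\Gamma_{d+1},\dots,\Gamma_{pd+1}$ are all equal to one nontrivial normal subgroup $N$. Since $pd\geq d+1$ and $\lceil (pd+1)/p\rceil=d+1$, the definition of $\Gamma_{pd+1}$ reads $N=[P,N]N^p$.

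However, $N$ has a subgroup $N'$ of index $p$ that is normal in $P$. The quotient $N/N'$ is central in $P/N'$, so $[P,N]N^p\subseteq N'$. This is a contradiction. \end{proof}

\begin{lemma}\label{cyclicworst} Every nontrivial finite $p$-group satisfies $\kappa(P)\leq J(|P|)$. \end{lemma}

\begin{proof} The function
\[\phi(u)=\log\Big(\frac1p\sum_{j=0}^{p-1}e^{-ju}\Big)+\frac{(p-1)u}{3}\]
is convex. Substituting $\lambda=e^{-t}$, we obtain from \eqref{jennings} and from base $p$ expansion respectively
\[\log\kappa(P)=\inf_{t>0}\sum_{i=1}^r\phi(td_i),\qquad \log J(p^r)=\inf_{t>0}\sum_{i=1}^r\phi(tp^{i-1}).\]
Given $t>0$, put $v_i=tp^{i-1}$ and $u_i=t'd_i$, with $t'>0$ chosen so that $\sum u_i=\sum v_i$. By Lemma \ref{gaps} the ratio $v_i/u_i$ is nondecreasing in $i$. So there is an index $m$ with $v_i\leq u_i$ for $i\leq m$ and $v_i\geq u_i$ for $i>m$. The numbers $\phi'(u_i)$ are also nondecreasing, and therefore
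\begin{align*}\sum_i\big(\phi(v_i)-\phi(u_i)\big)&\geq\sum_i\phi'(u_i)(v_i-u_i)\\&=\sum_i\big(\phi'(u_i)-\phi'(u_m)\big)(v_i-u_i)\geq0.\end{align*}
Taking the infimum over $t$ finishes the proof. \end{proof}

\begin{theo}\label{main} Let $H$ be a finite group and let $q>1$ be a prime power dividing $|H|$. If a finite group $G$ contains $H^n$ as a subgroup, then every multiplicative matching in $G$ has size at most $J(q)^n|G|$. \end{theo}

\begin{proof} By Sylow's theorem $H$ has a subgroup $P$ of order $q$. Apply Lemma \ref{pgroups} to $P^n\subseteq G$, and then Lemma \ref{cyclicworst}. \end{proof}

For lower bounds we quote the construction behind \cite[Theorem 2]{KSS}, which was completed by \cite{Pebody}. Fix any integer $q\geq2$. As $n$ tends to infinity through multiples of $3$, it provides $(qJ(q))^{n-o(n)}$ triples $(a_i,b_i,c_i)$ of vectors in $\{0,\dots,q-1\}^n$ with these properties:

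\begin{enumerate}
\item[(a)] Each vector has coordinate sum $n(q-1)/3$.
\item[(b)] In $\Z^n$ we have $a_i+b_i+c_i=(q-1,\dots,q-1)$.
\item[(c)] If $a_i+b_j+c_k\equiv(q-1,\dots,q-1)$ modulo $q$, then $i=j=k$.
\end{enumerate}

After translating the $c_i$, this gives
\begin{equation}\label{kss}\delta(\Z/q)\geq J(q).\end{equation}
So the constant in Theorem \ref{main} is best possible for every prime power $q$. The same triples can be used in dihedral groups:

\begin{lemma}\label{dihedral} If $G$ is dihedral of order $2m$ with $m\geq4$, then $\delta(G)\geq(1-2/m)J(m-2)$. \end{lemma}

\begin{proof} Let $\sigma_0,\sigma_1$ be the standard generating involutions. The two alternating words of length $m$ in $\sigma_0,\sigma_1$ represent the same element $w$, and no other word of length at most $m$ represents $w$.

Take the triples above with $q=m-2$. For each index $i$ and each $\epsilon\in\{0,1\}^n$, define a triple of elements of $G^n$ as follows. In coordinate $l$, cut the alternating word of length $m$ beginning with $\sigma_{\epsilon_l}$ into consecutive pieces of lengths $a_{i,l}+1$, $b_{i,l}+1$, and $c_{i,l}+1$. This is possible by (b), and the resulting triple has product $(w,\dots,w)$.

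Suppose that the first entry of one such triple, the second entry of another, and the third entry of a third have product $(w,\dots,w)$. In each coordinate the three lengths add up to at least $m$. By (a) their total over all coordinates is $mn$, so they add up to exactly $m$ in each coordinate. By (c) the three indices $i$ agree. The concatenated words must be alternating, so the three vectors $\epsilon$ agree as well.

Multiplying each third entry on the right by $(w,\dots,w)^{-1}$ gives a matching in $G^n$ of size $2^n(qJ(q))^{n-o(n)}$. \end{proof}

\begin{theo}\label{optimal} Every nontrivial finite group $G$ satisfies $\delta(G)\leq 3/2^{5/3}$, with equality if and only if $|G|=2$. Moreover $\limsup_{|G|\to\infty}\delta(G)=J_\infty$, whether $G$ runs over all finite groups or only over the nonabelian ones. \end{theo}

\begin{proof} Let $q$ be the largest prime power dividing $|G|$. Theorem \ref{main} gives $\delta(G)\leq J(q)$. If $|G|>2$, then $q\geq3$ and $J(q)\leq J(3)<J(2)$. If $|G|=2$, then $\delta(G)=J(2)$ by \eqref{kss}.

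Since $|G|$ divides $q!$, the number $q$ tends to infinity with $|G|$. So the upper limit is at most $J_\infty$. By Lemma \ref{dihedral} this value is approached by the dihedral groups. \end{proof}

For some nonabelian groups Lemma \ref{pgroups} gives the exact constant. To see this we need the standard way of combining matchings in an extension.

\begin{lemma}\label{extension} If $N$ is a normal subgroup of $G$, then $\delta(G)\geq\delta(N)\delta(G/N)$. \end{lemma}

\begin{proof} Lift a matching in $G/N$ to triples $(s_i,t_i,u_i)$ in $G$ with $s_it_iu_i=1$, and let $(a_j,b_j,c_j)$ be a matching in $N$. Consider the triples
\[(a_js_i,\ s_i^{-1}b_js_it_i,\ u_ic_j).\]
If entries from three of these have product $1$, then reduction modulo $N$ shows that the three indices $i$ agree. The product is then $a_jb_{j'}c_{j''}$, which is $1$ exactly when $j=j'=j''$. So we have a matching whose density is the product of the two densities.

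Apply this to $N^n\subseteq G^n$. By taking Cartesian powers we can use one value of $n$ for nearly optimal matchings in powers of $N$ and of $G/N$, and the lemma follows. \end{proof}

\begin{theo}\label{exact} Let $q$ be a power of a prime $p$ with $q\geq3p$, and let
\[P=\langle x,y\mid x^q=y^q=1,\ yxy^{-1}=x^{1+q/p}\rangle,\]
a nonabelian semidirect product of $\Z/q$ by $\Z/q$. Then $\delta(P)=J(q)^2$. \end{theo}

\begin{proof} The lower bound follows from Lemma \ref{extension} and \eqref{kss}.

The graded algebra $\bigoplus_j\mathfrak a^j/\mathfrak a^{j+1}$ is generated by the classes of $x-1$ and $y-1$ in degree one. Their $q$th powers vanish. They commute, because
\[yx-xy=(x-1)^{q/p}xy\in\mathfrak a^3.\]
The graded algebra has dimension $q^2$, so it is $\F_p[u,v]/(u^q,v^q)$. Hence $h_P(\lambda)=(1+\dots+\lambda^{q-1})^2$ and $\kappa(P)=J(q)^2$. Lemma \ref{pgroups} now gives the upper bound. \end{proof}

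\section{Matrix Groups}

For $H=PSL_2(\F_p)$, Theorem \ref{main} saves a bounded factor in each coordinate of $H^n$. Pratt's argument saves a factor of order $p^{1/3}$, but it does so only once, since $H^n$ has nontrivial representations of the same minimal dimension as $H$. We will save a power of $p$ in every coordinate, at the cost of a factor depending on $n$.

The plan is to fix coordinates until the three sets are well spread on the remaining ones, and then to count solutions by the method of Gowers \cite{Gowers}. Fixing coordinates in order to reach a spread set is a familiar device, used for example in \cite{GLMWZ} and \cite{ALWZ}. A loss of the form $n^{O(n)}$ also occurs in Gabdullin's bound for sets without square differences modulo a product of $n$ primes \cite{Gabdullin}. Here we must fix the same coordinates in all three sets, to values whose product is $1$.

Let $H$ be a nontrivial finite group, and let $D$ be the least dimension of a nontrivial irreducible complex representation of $H$. Fix a nonempty labeled matching over $H^n$, with index set $M$ and density $\alpha$. For $I\subseteq[n]$, let $X_I(i)$ be the pair consisting of the label $\xi_i$ and the projection of $x_i$ to $H^I$. Define $Y_I$ and $Z_I$ in the same way.

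\begin{lemma}\label{mixing} Let $I\subsetneq[n]$ and $i_0\in M$. Let $F_X,F_Y,F_Z$ be nonempty subsets of the fibers through $i_0$ of $X_I,Y_I,Z_I$ respectively. For $A\subseteq[n]\setminus I$ put
\[B_X(A)=|H|^{|A|}\max_{g\in H^A}\frac{\#\{i\in F_X: x_i|_A=g\}}{|F_X|},\]
and define $B_Y(A)$ and $B_Z(A)$ similarly. Then some nonempty $A\subseteq[n]\setminus I$ satisfies
\[B_X(A)B_Y(A)B_Z(A)>\left(\frac{D}{4n^2}\right)^{|A|}.\]
\end{lemma}

\begin{proof} Suppose that there is no such $A$, and put $L=[n]\setminus I$. Choose $i\in F_X$, $j\in F_Y$, $k\in F_Z$ uniformly and independently, and let $x,y,z$ be the projections of $x_i,y_j,z_k$ to $H^L$. We estimate
\[\Lambda=|H|^{|L|}\,\mathbb P(xyz=1)\]
in two ways.

The labels and the coordinates in $I$ are those of $i_0$. Hence $xyz=1$ forces $i=j=k$, an event of probability at most $1/(|F_X||F_Y|)$. Since $X$ is injective, $B_X(L)=|H|^{|L|}/|F_X|$, and likewise for $Y$. Using $B_Z(L)\geq1$ and $D\leq|H|$, we get
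\[\Lambda\leq\frac{B_X(L)B_Y(L)}{|H|^{|L|}}\leq\left(\frac{D}{4n^2|H|}\right)^{|L|}\leq\frac14.\]

On the other hand, Fourier inversion gives
\[\Lambda=\sum_\rho\dim\rho\cdot\tr\big(\mathbb E\rho(x)\,\mathbb E\rho(y)\,\mathbb E\rho(z)\big),\]
where $\rho$ runs over the irreducible unitary representations of $H^L$. The trivial representation contributes $1$. For nonempty $A\subseteq L$, let $\mathcal R_A$ be the set of $\rho$ whose nontrivial tensor factors are exactly those indexed by $A$. These representations factor through $H^A$, so Parseval's identity on $H^A$ gives
\[\sum_{\rho\in\mathcal R_A}\dim\rho\,\|\mathbb E\rho(x)\|^2\leq|H|^{|A|}\sum_{g\in H^A}\mathbb P(x|_A=g)^2\leq B_X(A),\]
where $\|\cdot\|$ is the Hilbert--Schmidt norm. They have dimension at least $D^{|A|}$, so $\|\mathbb E\rho(x)\|^2\leq B_X(A)/D^{|A|}$ for each of them. We apply this bound to $x$, and the Cauchy--Schwarz inequality and Parseval's identity to $y$ and $z$. The contribution of $\mathcal R_A$ then has absolute value at most
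\[\left(\frac{B_X(A)B_Y(A)B_Z(A)}{D^{|A|}}\right)^{1/2}\leq(2n)^{-|A|}.\]
Summing over $A$ gives $\Lambda\geq2-(1+\frac1{2n})^n\geq2-\sqrt e>1/4$, a contradiction. \end{proof}

The next two lemmas use two different ways of choosing $I$.

\begin{lemma}\label{uniformn} We have $\alpha\leq(10\,n\,D^{-1/9})^n$. \end{lemma}

\begin{proof} Put $\beta=(D/(10^9n^8))^{1/3}$ and $\gamma=100n^2\beta$. For nonempty $E\subseteq M$ and $I\subseteq[n]$ define
\[\Phi(E,I)=\frac{|E|^3}{|X_I(E)|\,|Y_I(E)|\,|Z_I(E)|}\left(\frac{\beta}{|H|^3}\right)^{n-|I|}.\]
Then $\Phi(M,\emptyset)\geq\alpha^3\beta^n$, and $\Phi(E,[n])=1$ for every $E$. Choose $(E,I)$ maximizing $\Phi$. If $I=[n]$, then $\alpha\leq\beta^{-n/3}=(10\,n^{8/9}D^{-1/9})^n$ and we are done. So we assume $I\neq[n]$ and seek a contradiction. From now on fibers are taken inside $E$.

Put $m=|X_I(E)|$. We claim that every nonempty fiber of $X_I$ has at least $|E|/(3m)$ elements. This is clear if $m=1$. Otherwise, deleting a fiber with $f$ elements lowers $m$ by one and does not increase $|Y_I(E)|$ or $|Z_I(E)|$. By maximality,
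\[1-\frac{3f}{|E|}\leq\left(1-\frac{f}{|E|}\right)^3\leq1-\frac1m,\]
which proves the claim.

For nonempty $A\subseteq[n]\setminus I$, let $E_A$ be the union of the fibers of $X_{I\cup A}$ having more than
\[\tau_A=\left(\frac{\gamma}{|H|}\right)^{|A|}\frac{|E|}{m}\]
elements. Suppose $E_A$ is nonempty. Then $|E_A|/|X_{I\cup A}(E_A)|\geq\tau_A$. We also have $|Y_{I\cup A}(E_A)|\leq|H|^{|A|}|Y_I(E)|$, and likewise for $Z$. It follows that
\[1\geq\frac{\Phi(E_A,I\cup A)}{\Phi(E,I)}\geq\left(\frac\gamma\beta\right)^{|A|}\left(\frac{|E_A|}{|E|}\right)^2.\]
So in all cases $|E_A|\leq(10n)^{-|A|}|E|$. The union $E^*$ of the sets $E_A$ therefore has at most $(e^{1/10}-1)|E|<|E|/8$ elements.

Call a fiber of $X_I$ bad if more than half of it lies in $E^*$. The bad fibers cover less than a quarter of $E$. The same holds for the bad fibers of $Y_I$ and of $Z_I$, defined analogously. So some $i_0\in E$ lies in no bad fiber.

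Let $F_X$ be the fiber of $X_I$ through $i_0$ with $E^*$ removed. It has at least $|E|/(6m)$ elements, and at most $\tau_A$ of them share any given value of $x_i|_A$. Hence $B_X(A)\leq6\gamma^{|A|}$. Choosing $F_Y$ and $F_Z$ in the same way, we find for all nonempty $A\subseteq[n]\setminus I$ that
\[B_X(A)B_Y(A)B_Z(A)\leq(216\gamma^3)^{|A|}=\left(\frac{216\,D}{1000\,n^2}\right)^{|A|}.\]
This contradicts Lemma \ref{mixing}. \end{proof}

When $n$ is fixed we can afford to make all the fibers nearly uniform, in the spirit of \cite{ANSTV}. This recovers the exponent $1/3$ of Gowers and Pratt in every coordinate.

\begin{lemma}\label{fixedn} There is a constant $C_n$, depending only on $n$, such that $\alpha\leq C_n(\log 2|H|)^{C_n}D^{-n/3}$. \end{lemma}

\begin{proof} Let $\pi$ run over the $r=3\cdot2^n$ maps $X_I,Y_I,Z_I$. Their fibers in $M$ have at most $|H|^n$ elements. Put $\ell=\lceil n\log_2|H|\rceil+1$. By the pigeonhole principle, there are powers of two $N(\pi)\geq1$ and a set $E\subseteq M$ with $|E|\geq|M|/\ell^r$ such that, for each $\pi$, every fiber of $\pi$ in $M$ that meets $E$ has size in $(N(\pi)/2,N(\pi)]$.

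As long as some fiber $F$ of some $\pi$ has $0<|F\cap E|<|F|/(2r\ell^r)$, remove $F$ from $E$. Each fiber is removed at most once, so at most $|M|/(2\ell^r)$ elements are lost. Put $Q=4r\ell^r$. At the end $|E|\geq|M|/Q$, and every nonempty fiber of $\pi$ in $E$ has size between $N(\pi)/Q$ and $N(\pi)$.

Put $\beta=D/(4n^2Q^3)$, and choose $I$ maximizing
\[\Psi(I)=N(X_I)N(Y_I)N(Z_I)\left(\frac\beta{|H|^3}\right)^{n-|I|}.\]
Suppose $I\neq[n]$. Take any $i_0\in E$, and let $F_X,F_Y,F_Z$ be the fibers of $X_I,Y_I,Z_I$ in $E$ through $i_0$. Then $B_X(A)\leq Q|H|^{|A|}N(X_{I\cup A})/N(X_I)$, and similarly for $Y$ and $Z$. For nonempty $A\subseteq[n]\setminus I$ this gives
\[B_X(A)B_Y(A)B_Z(A)\leq Q^3\beta^{|A|}\frac{\Psi(I\cup A)}{\Psi(I)}\leq\left(\frac D{4n^2}\right)^{|A|},\]
contrary to Lemma \ref{mixing}.

Hence $\Psi(\emptyset)\leq\Psi([n])=1$. But $N(X_\emptyset)\geq|E|/|W|\geq\alpha|H|^n/Q$, and likewise for $Y$ and $Z$. So $(\alpha/Q)^3\beta^n\leq1$, that is, $\alpha\leq Q^{n+1}(4n^2/D)^{n/3}$. \end{proof}

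\begin{theo}\label{quasirandom} Let $H$ be a nontrivial finite group whose nontrivial irreducible complex representations have dimension at least $D$. In any finite group containing $H^n$, every multiplicative matching has density at most
\[\min\left\{\left(10\,n\,D^{-1/9}\right)^n,\ C_n(\log2|H|)^{C_n}D^{-n/3}\right\}.\]
\end{theo}

\begin{proof} Lemma \ref{descent} gives a labeled matching over $H^n$ of the same density. Apply Lemmas \ref{uniformn} and \ref{fixedn} to it. \end{proof}

\begin{theo}\label{linear} Let $q=p^f$ and $d\geq 2$, and let $\alpha$ be the density of a multiplicative matching in a finite group containing $PSL_d(\F_q)^n$. Then $\alpha\leq J(p)^{f\lfloor d^2/4\rfloor n}$. If $d=2$, then also
\[\alpha\leq \left(12\,n\,q^{-1/9}\right)^n\qquad\text{and}\qquad \alpha\leq C_n(\log 2q)^{C_n}q^{-n/3},\]
where $C_n$ depends only on $n$. \end{theo}

\begin{proof} Consider the block matrices $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ with diagonal blocks of sizes $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. They form a group isomorphic to $(\Z/p)^{f\lfloor d^2/4\rfloor}$, which injects into $PSL_d(\F_q)$. The first bound is Theorem \ref{main} with $H=\Z/p$.

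By a classical result of Frobenius (see \cite{Gowers}), the nontrivial irreducible complex representations of $PSL_2(\F_q)$ have dimension at least $(q-1)/2\geq q/4$. Since $10\cdot4^{1/9}<12$ and $|PSL_2(\F_q)|\leq q^3$, the other two bounds follow from Theorem \ref{quasirandom} after enlarging $C_n$. \end{proof}

\begin{remark} Let $H=PSL_2(\F_p)$. Pratt \cite{Pratt} shows that over every algebraically closed field $\F$, the algebra $\F[H]$ has a semisimple quotient of dimension at least $c|H|$, for an absolute constant $c>0$. He also notes that the dimension of a semisimple quotient is a lower bound for slice rank. Taking tensor powers gives $\SR_\F(H^n)\geq c^n|H|^n$. For $n\leq p^{1/10}$, Theorem \ref{linear} bounds the density of a matching in $H^n$ by $(12p^{-1/90})^n$, which is far below $c^n$ when $p$ is large.

The restriction on $n$ comes from the sums over $A$ in Lemmas \ref{mixing} and \ref{uniformn}. For fixed $p$ and $n\to\infty$ these lemmas give nothing, and we are left with the bounds of Section 2, such as $\delta(H)\leq J(p)$. \end{remark}

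\begin{thebibliography}{99}

\bibitem{ANSTV} N. Alon, I. Newman, A. Shen, G. Tardos, and N. Vereshchagin, \emph{Partitioning multi-dimensional sets in a small number of ``uniform'' parts}, European J. Combin. 28 (2007), 134--144.

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu, and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. 194 (2021), 795--815.

\bibitem{BCCGNSU} J. Blasiak, T. Church, H. Cohn, J. A. Grochow, E. Naslund, W. F. Sawin, and C. Umans, \emph{On cap sets and the group-theoretic approach to matrix multiplication}, Discrete Anal. 2017, Paper No. 3.

\bibitem{BCCGU} J. Blasiak, T. Church, H. Cohn, J. A. Grochow, and C. Umans, \emph{Which groups are amenable to proving exponent two for matrix multiplication?}, arXiv:1712.02302.

\bibitem{CLP} E. Croot, V. F. Lev, and P. P. Pach, \emph{Progression-free sets in $\Z_4^n$ are exponentially small}, Ann. of Math. 185 (2017), 331--337.

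\bibitem{EG} J. S. Ellenberg and D. Gijswijt, \emph{On large subsets of $\F_q^n$ with no three-term arithmetic progression}, Ann. of Math. 185 (2017), 339--343.

\bibitem{Gabdullin} M. R. Gabdullin, \emph{On the squares in the set of differences of subsets of $\Z_m$}, Mat. Sb. 209 (2018).

\bibitem{GLMWZ} M. G\"o\"os, S. Lovett, R. Meka, T. Watson, and D. Zuckerman, \emph{Rectangles are nonnegative juntas}, SIAM J. Comput. 45 (2016), 1835--1869.

\bibitem{Gowers} W. T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. 17 (2008), 363--387.

\bibitem{Jennings} S. A. Jennings, \emph{The structure of the group ring of a $p$-group over a modular field}, Trans. Amer. Math. Soc. 50 (1941), 175--185.

\bibitem{KSS} R. Kleinberg, W. Sawin, and D. E. Speyer, \emph{The growth rate of tri-colored sum-free sets}, Discrete Anal. 2018, Paper No. 12.

\bibitem{KSV} D. Kr\'al', O. Serra, and L. Vena, \emph{A combinatorial proof of the removal lemma for groups}, J. Combin. Theory Ser. A 116 (2009), 971--978.

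\bibitem{Pebody} L. Pebody, \emph{Proof of a conjecture of Kleinberg--Sawin--Speyer}, Discrete Anal. 2018, Paper No. 13.

\bibitem{Petrov} F. Petrov, \emph{Combinatorial results implied by many zero divisors in a group ring}, arXiv:1606.03256.

\bibitem{Pratt} K. Pratt, \emph{A note on slice rank and matchings in groups}, arXiv:2210.05488.

\bibitem{Sawin} W. Sawin, \emph{Bounds for matchings in nonabelian groups}, Electron. J. Combin. 25 (2018), Paper No. 4.23.

\bibitem{Tao} T. Tao, \emph{A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound}, blog post, 2016.

\end{thebibliography}

\end{document}
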